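\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb M}
\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Dimension-free horizontal gradient bounds]{Dimension-free horizontal gradient bounds and log-Sobolev inequalities under the generalized curvature dimension inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

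\begin{document}

\maketitle

\begin{abstract}
We prove a sub-Riemannian version of the Bakry-\'Emery theorem in which neither a vertical derivative nor the horizontal dimension appears. On a Yang-Mills manifold with $m$ transverse symmetries and Baudoin-Garofalo curvature parameters $\rho_1,\rho_2,\kappa$, the heat semigroup satisfies $\sqrt{\Gamma(P_tf)}\le C(t)P_t\sqrt{\Gamma(f)}$, where $C(t)$ depends only on $\rho_1t$, $\kappa/\rho_2$ and $m$. Log-Sobolev and Gaussian isoperimetric inequalities for the heat kernel follow. On Carnot groups of step two the dependence on $m$ disappears as well, and a bound on $\kappa/\rho_2$ is necessary and sufficient for a dimension-free gradient bound or log-Sobolev inequality.
\end{abstract}

\tableofcontents

\section{Introduction, main results and examples}

On a Riemannian manifold, a lower bound on the Ricci curvature gives a pointwise gradient bound for the heat semigroup, and with it the log-Sobolev and Gaussian isoperimetric inequalities for the heat kernel \cite{BE,BL,BGL}. None of the constants depends on the dimension. For subelliptic operators, Baudoin and Garofalo \cite{BG} introduced a generalized curvature dimension inequality, whose dimension-free consequences were developed by Baudoin and Bonnefont \cite{BB}. The reverse Poincar\'e and reverse log-Sobolev inequalities carry over to that setting. The direct inequalities carry over only in part: the gradient bounds of \cite{BB} and the heat kernel log-Sobolev inequalities of \cite{Ba} have a vertical derivative on their right-hand side.

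The purely horizontal bound
\begin{equation}\label{GB}
\sqrt{\Gamma(P_tf)}\le C(t)\,P_t\sqrt{\Gamma(f)}
\end{equation}
has been approached by other means. After the $L^p$ versions, $p>1$, of Driver and Melcher \cite{DM,Me}, it was proved on the Heisenberg group by H.-Q. Li \cite{Li} (see also \cite{BBBC}), and on further groups of step two in \cite{E,HL,MZ}. Recently Baudoin and Yang \cite{BY} derived it from a Li-Yau inequality. This covers all Carnot groups and the generalized curvature dimension inequality in finite dimension, with a constant that depends on the dimension. Dimension-free horizontal inequalities have been obtained for spaces built from low-dimensional models by products and projections \cite{GL,BGS}. In this work we obtain them from curvature bounds.

\

We now describe the framework. Let $(\M,g)$ be a complete connected Riemannian manifold of dimension $n+m$, with volume measure $\mu$. We assume that $\M$ carries Killing fields $T_1,\dots,T_m$ which are orthonormal at every point and whose real span is a Lie algebra, not necessarily abelian. Their orthogonal complement $\mathcal H$ is the horizontal bundle. We write $\nabla f$ for the \emph{horizontal} gradient, $L=\mathrm{div}\,\nabla$ for the sub-Laplacian, and
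\[
Tf=(T_1f,\dots,T_mf),\qquad \Gamma(f)=|\nabla f|^2,\qquad \Gamma^Z(f)=|Tf|^2 .
\]
Locally, $\M$ is a principal bundle with connection over a Riemannian manifold. The Levi-Civita connection and the Ricci tensor of this base lift to $\mathcal H$, and the lifts are denoted by $\nabla$ and $\Ric$. Skew-symmetric endomorphisms of $\mathcal H$ are defined by
\[
\la J_aV,V'\ra=\la [V,V'],T_a\ra,\qquad J_\lambda=\sum_a\lambda_aJ_a,\quad\lambda\in\R^m .
\]
The following assumptions, in which $\rho_1\in\R$, $\rho_2>0$ and $\kappa>0$, are in force in the whole paper.

\begin{itemize}
\item[(A.1)] (Yang-Mills condition) $\sum_i(\nabla_{V_i}J_a)V_i=0$ for every $a$, where $(V_i)$ is an orthonormal frame of $\mathcal H$.
\item[(A.2)] For all $V\in\mathcal H$ and $\lambda\in\R^m$,
\[
\Ric(V,V)\ge\rho_1|V|^2,\qquad \tfrac14\|J_\lambda\|_{HS}^2\ge\rho_2|\lambda|^2,\qquad\sum_a|J_aV|^2\le\kappa|V|^2 .
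\]
\end{itemize}

These are the curvature bounds of \cite{BG} for manifolds with transverse symmetries. They imply the standing hypotheses of \cite{BB} and the generalized curvature dimension inequality CD$(\rho_1,\rho_2,\kappa,\infty)$, that is
\[
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\Big(\rho_1-\frac\kappa\nu\Big)\Gamma(f)+\rho_2\Gamma^Z(f),\qquad\nu>0 .
\]
Since the proofs are probabilistic, we normalize the heat semigroup as $P_t=e^{tL/2}$. We set
\[
K=\frac{\kappa}{\rho_2},\qquad \Ent_tf=P_t(f\ln f)-P_tf\ln P_tf .
\]
The letter $c$ denotes universal constants, and $C_b^\infty(\M)$ is the space of bounded smooth functions.

\

Here is the plan of the paper. In Section 2 we prove a gradient bound in which the vertical term is still present but has an arbitrarily small coefficient. In Section 3 we average the function over symmetries of $\M$. This does not increase its horizontal gradient, and it makes its vertical gradient controlled by its entropy. The result is a reverse log-Sobolev inequality with an arbitrarily small constant and a horizontal error term. In Section 4 we absorb the entropy by an isoperimetric argument, and obtain our two main theorems.

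\begin{theorem}\label{main}
Let $C=(2+K+m)^{c(1+K)}$. For every $f\in C_b^\infty(\M)$ and $t>0$, the gradient bound \eqref{GB} holds with
\[
C(t)=C\exp\Big(-\frac{\rho_1\rho_2\,t}{2(\kappa+\rho_2)}\Big)\quad\text{if }\rho_1\ge0,\qquad C(t)=C^{1+|\rho_1|t}\quad\text{if }\rho_1<0 .
\]
\end{theorem}

\begin{theorem}\label{maingroup}
If $\M$ is a Carnot group of step two, then \eqref{GB} holds for every $f\in C_b^\infty(\M)$ and $t>0$ with
\[
C(t)=C=(2+K)^{c(1+K)},
\]
whatever the dimensions $n$ and $m$ of the two layers.
\end{theorem}

Let $I$ be the Gaussian isoperimetric function, that is the standard normal density composed with the inverse of its distribution function.

\begin{corollary}\label{cor}
In the situation of either theorem, for $f\in C_0^\infty(\M)$ and $t>0$,
\[
P_t(f^2\ln f^2)-P_tf^2\ln P_tf^2\le2\Big(\int_0^tC(s)^2ds\Big)P_t\Gamma(f).
\]
If moreover $0\le f\le1$ and $\rho_1t\ge-1$, then
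\[
I(P_tf)-P_tI(f)\le C\sqrt t\,P_t\sqrt{\Gamma(f)} .
\]
\end{corollary}

Section 5 shows that the ratio $K$ cannot be dispensed with. On a Carnot group $\G$ of step two with a given horizontal metric, there is a unique vertical metric for which the $J_a$ are orthonormal in the Hilbert-Schmidt norm. With this choice CD$(0,\frac14,\kappa,\infty)$ holds with $\kappa=\|\sum_aJ_a^TJ_a\|$, and we put $K(\G)=4\kappa$.

\begin{theorem}\label{equiv}
For a family of Carnot groups of step two, of arbitrary dimensions, the following are equivalent.
\begin{itemize}
\item[(i)] The numbers $K(\G)$ are bounded.
\item[(ii)] The gradient bound \eqref{GB} holds with a common constant.
\item[(iii)] The heat kernel measures at time $1$ satisfy the horizontal log-Sobolev inequality with a common constant.
\item[(iv)] They satisfy the horizontal Poincar\'e inequality with a common constant.
\end{itemize}
\end{theorem}

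Two questions are left open. We do not know whether $m$ can be removed from Theorem \ref{main}. Nor do we know the true dependence on $K$, since our lower bound for the constant in \eqref{GB} is only $\sqrt{K(\G)/10}$.

\

We end this introduction with examples. On a complete Sasakian manifold we have $m=1$, (A.1) holds, and $K=4/n\le2$. Theorem \ref{main} therefore gives the following statement.

\begin{corollary}
There is a universal constant $C$ such that, on every complete Sasakian manifold with non-negative Tanaka-Webster Ricci curvature, $\sqrt{\Gamma(P_tf)}\le CP_t\sqrt{\Gamma(f)}$ for all $t>0$, and the heat kernel measures satisfy the horizontal log-Sobolev inequality with constant $2C^2t$.
\end{corollary}

The constant is also universal on $3$-Sasakian manifolds, where $m=3$ and $K=12/n$. More generally, Theorem \ref{main} applies to principal bundles with compact or abelian structure group and a Yang-Mills connection satisfying (A.2). No bound on the full curvature tensor of the base is needed.

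A Carnot group of step two is $\R^n\times\R^m$ with
\begin{equation}\label{carnot}
V_i=\partial_{x_i}+\frac12\sum_a(J_ax)_i\,\partial_{z_a},\qquad T_a=\partial_{z_a},
\end{equation}
where the $J_a$ are constant, linearly independent skew-symmetric matrices. The frame $(V_i)$ is parallel and $\rho_1=0$. Groups of H-type have $K(\G)=4m/n\le4$, and $K$ of a product is the maximum over the factors. The Grushin operator $\Delta_x+|x|^2\Delta_y$ on $\R^{2N}$, considered in \cite{BB}, is a projection of the sub-Laplacian of the group with brackets $[V_j,V_{ij}]=T_i$, $1\le i,j\le N$. This group has $m=N$ but $K(\G)=2$, so Theorem \ref{maingroup} and Corollary \ref{cor} hold for the Grushin operator with constants independent of $N$. On the other hand, the free group with $n$ generators has $K(\G)=2(n-1)$, and no dimension-free inequality holds there.

\section{A gradient bound with a small vertical term}

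Multiplying the $T_a$ by a constant, and changing the vertical metric accordingly, does not affect $L$, $\rho_1$ or $K$. Replacing $L$ by $tL$ and $T_a$ by $tT_a$ turns $P_1$ into $P_t$ and $\rho_1$ into $t\rho_1$, and does not affect $\rho_2$ or $\kappa$. In Sections 2 to 4 we may therefore assume that
\[
\rho_2=\tfrac14,\qquad\rho_1\ge-1,
\]
so that $K=4\kappa$. We set $R^2=32(1+4\kappa)$.

\subsection{Known estimates}

The semigroup is stochastically complete and has a smooth positive kernel $p_t(x,y)$, see \cite{BG}. We shall use the following results of Baudoin and Bonnefont.

\begin{proposition}[\cite{BB}]\label{known}
Let $f\ge0$ be bounded and measurable. For $0<t\le1$,
\begin{equation}\label{rls}
t|\nabla P_tf|^2+t^2|TP_tf|^2\le R^2\,P_tf\,\Ent_tf .
\end{equation}
If $\rho_1=1$ and $\beta=1/(2+8\kappa)$, then for $t\ge1$,
\begin{equation}\label{rlsdecay}
|\nabla P_tf|^2\le3(1+\kappa)R^2e^{-2\beta t}\,P_tf\,\Ent_tf .
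\end{equation}
Finally, if $f\in C_0^\infty(\M)$, then $\nabla P_tf$ and $TP_tf$ are bounded and continuous on $[0,t_0]\times\M$ for every $t_0$.
\end{proposition}

\begin{proof}
Suppose first that $f-\varepsilon\in C_0^\infty(\M)$ is non-negative for some $\varepsilon>0$. Then \eqref{rls} is \cite[Proposition 3.1]{BB} in our normalization. For $\rho_1=1$, \cite[Proposition 2.1]{BB} states that $\mathcal F(f)=(|\nabla f|^2+(\kappa+\frac14)|Tf|^2)/f$ satisfies $\mathcal F(P_tf)\le e^{-2\beta(t-1)}P_{t-1}\mathcal F(P_1f)$. Together with \eqref{rls} and Jensen's inequality $P_{t-1}\Ent_1f\le\Ent_tf$, this gives \eqref{rlsdecay}. Both bounds extend to general $f$ by bounded almost everywhere approximation and hypoellipticity. The boundedness in the last assertion follows from \cite[Lemma 4.2]{BB} and linearity. Continuity at $t=0$ follows from $P_tf=f+\frac12\int_0^tP_sLf\,ds$.
\end{proof}

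We denote by $\A$ the set of $C^1$ functions $f$ with $0<\inf f\le\sup f<\infty$ such that $\nabla P_tf$ and $TP_tf$ are bounded and continuous on $[0,t_0]\times\M$ for every $t_0$. It contains the functions of $\R+C_0^\infty(\M)$ with positive infimum. Call an isometry of $\M$ that preserves $\mathcal H$ a \emph{symmetry}. Symmetries commute with $P_t$. Hence if $f\in\A$, any average of the compositions of $f$ with symmetries is again in $\A$.

\subsection{The conditioned diffusion}

Fix $x\in\M$, $0<t\le1$ and $f\in\A$ with $P_tf(x)=1$. Let $X$ be the diffusion with generator $L/2$ started at $x$, on a space with probability $\PP$. We identify $\mathcal H_{X_s}$ with $\R^n$ by stochastic parallel transport and denote by $B$ the driving Brownian motion. As in F\"ollmer's approach to entropy (see \cite{Le}), we work under
\[
\Q=f(X_t)\,\PP .
\]
Expectations under $\Q$ and $\PP$ are written $\E$ and $\E_\PP$. With $\varphi_s=\ln P_{t-s}f$, we put
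\[
u_s=\nabla\varphi_s(X_s),\qquad\lambda_s=T\varphi_s(X_s),\qquad M_{a,s}=\nabla T_a\varphi_s(X_s),
\]
and we let $H_s$ be the endomorphism $V\mapsto\nabla_V\nabla\varphi_s$ of $\mathcal H_{X_s}$. The processes $u$ and $\lambda$ are bounded and continuous on $[0,t]$. By Girsanov's theorem, $W_s=B_s-\int_0^su_rdr$ is a $\Q$-Brownian motion, and It\^o's formula gives
\begin{equation}\label{entid}
\E\,\varphi_s(X_s)=\frac12\int_0^s\E|u_r|^2dr .
\end{equation}

\begin{lemma}\label{ito}
On $[0,t)$ we have $H-H^T=J_\lambda$ and
\[
d\lambda_a=\la M_a,dW\ra,\qquad du=\Big(J_\lambda u+\sum_aJ_aM_a+\frac12\Ric\,u\Big)ds+H\,dW .
\]
\end{lemma}

\begin{proof}
The first identity is the definition of $J$. Under $\Q$ the generator of $(s,X_s)$ is $\partial_s+\frac12L+\nabla_{\nabla\varphi}$, and
\[
\partial_s\varphi+\tfrac12L\varphi+\tfrac12|\nabla\varphi|^2=0 .
\]
The flow of $T_a$ consists of symmetries, so applying $T_a$ to this equation gives the formula for $\lambda_a$. For $u$ we apply $\nabla$ and use two identities. The first is $\frac12\nabla|u|^2=H^Tu=\nabla_uu-J_\lambda u$. The second is the Weitzenb\"ock formula (see \cite{BG,Ba})
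\[
\nabla L\varphi=\tr_{\mathcal H}\nabla^2(\nabla\varphi)-\Ric\,\nabla\varphi-2\sum_aJ_a\nabla T_a\varphi .
\]
Its last term comes from the commutators $[V_i,V_j^2]$, and the term containing derivatives of $J_a$ vanishes by (A.1).
\end{proof}

Let now $t=1$ and $\ell=\Ent_1f(x)$. This is the relative entropy $\KL(\Q|\PP)$. We apply \eqref{rls} at the point $X_s$ with time $1-s$, and use $P_s\Ent_{1-s}f(x)\le\ell$. Since $\lambda$ is a bounded martingale, we get
\begin{equation}\label{budget}
\E|u_s|^2+\E|\lambda_s|^2\le4R^2\ell,\qquad\E\int_0^s\sum_a|M_a|^2dr\le4R^2\ell,\qquad s\le\tfrac12 .
\end{equation}

\subsection{A controlled variation}

Let $\Sigma_{ab}=\tr(J_a^TJ_b)$. By (A.2), $\Sigma\ge\mathrm{Id}$. Given an adapted control $w$ with values in $\R^m$, we consider processes $\xi\in\R^n$ and $v\in\R^m$ solving
\begin{equation}\label{control}
d\xi=\Big(J_\lambda\xi-\frac12\Ric\,\xi\Big)ds+J_w\,dW,\qquad dv_a=\la J_a\xi,dW\ra-\frac12(\Sigma w)_a\,ds .
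\end{equation}
The term $J_wdW$ is an infinitesimal rotation of the noise, a familiar device in integration by parts formulas (see \cite{BFG}).

\begin{lemma}\label{dual}
The process $\la\xi,u\ra+\la v,\lambda\ra$ is a local martingale under $\Q$.
\end{lemma}

\begin{proof}
In the drift of $\la\xi,u\ra$ the Ricci terms cancel, and so do the terms in $J_\lambda$, by skew-symmetry. What remains is
\[
\sum_a\la\xi,J_aM_a\ra+\tr(J_w^TH)=-\sum_a\la J_a\xi,M_a\ra+\frac12\la\Sigma w,\lambda\ra,
\]
because $H-H^T=J_\lambda$. This is the opposite of the drift of $\la v,\lambda\ra$.
\end{proof}

We always start from $v_0=0$ and a unit vector $\xi_0$ with $\la\xi_0,u_0\ra=|u_0|$. If $w=0$, then $|\xi_s|^2\le e^s$, and $v$ is a martingale with $\E|v_s|^2\le2\kappa s$ for $s\le\frac12$. For $t=1$, Lemma \ref{dual} and \eqref{budget} then give
\begin{equation}\label{short}
|u_0|\le2\,\E|u_s|+3R\sqrt{\kappa s\ell},\qquad s\le\tfrac12 .
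\end{equation}

A feedback control makes $v$ small at the final time. The quadratic estimate below is a dual form of the interpolation argument of \cite{BG,BB}. What matters is that its exponent $1-\theta$ is smaller than $1$.

\begin{proposition}\label{small}
For every $\varepsilon\in(0,1)$ there is $\Lambda\le((2+\kappa)/\varepsilon)^{c(1+\kappa)}$ such that for all $f\in\A$ and $0<t\le1$,
\[
|\nabla P_tf|\le\Lambda\,P_t|\nabla f|+\varepsilon\,(P_tf)^{1/2}\Big(P_t\frac{|Tf|^2}{f}\Big)^{1/2} .
\]
\end{proposition}

\begin{proof}
We may assume $P_tf(x)=1$. Let $\theta=1/(1+4\kappa)$, let $\tau\in(0,1]$ and $N>1$ be chosen later, and write $r=t+\tau-s\in[\tau,2]$. Put
\[
\Psi_s=|\xi_s|^2+\frac{4\theta}{r}|v_s|^2,\qquad S=\inf\{s:\Psi_s\ge N\}.
\]
We take $w=2\theta\,\Sigma^{-1}v/r$ before $S$ and $w=0$ afterwards. In both regimes \eqref{control} is a linear equation with continuous adapted coefficients.

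Before $S$ we have $\|J_w\|_{HS}^2=\la w,\Sigma w\ra\le4\theta^2|v|^2/r^2$. So the drift of $|\xi|^2$ is at most $|\xi|^2+4\theta^2|v|^2/r^2$, and the drift of $|v|^2$ is at most $\kappa|\xi|^2-2\theta|v|^2/r$. As $4\theta\kappa=1-\theta$, the drift of $\Psi$ is at most
\[
|\xi|^2+\frac{1-\theta}{r}|\xi|^2+\frac{4\theta(1-\theta)}{r^2}|v|^2\le\Big(1+\frac{1-\theta}r\Big)\Psi .
\]
The martingale part of $\Psi$ is $2\la\xi,J_wdW\ra+\frac{8\theta}r\la J_v\xi,dW\ra$. Since $|J_v\xi|^2\le\kappa|v|^2|\xi|^2$, its quadratic variation grows at a rate at most
\[
(32\theta^2+128\theta^2\kappa)\frac{|v|^2|\xi|^2}{r^2}=32\theta\frac{|v|^2|\xi|^2}{r^2}\le\frac2r\Psi^2 .
\]
Hence the drift of $\Psi^2$ is at most $(2+4/r)\Psi^2$. Since $\Psi_0=1$, we deduce
\[
\E\Psi_{S\wedge t}\le3(2/\tau)^{1-\theta},\qquad \Q(S<t)\le\frac{\E\Psi_{S\wedge t}^2}{N^2}\le\frac{144}{\tau^4N^2}.
\]

After $S$ we have $d|\xi|^2\le|\xi|^2ds$, so that $|\xi|^2\le3N$ on all of $[0,t]$. After $S$ the process $v$ is a martingale, and on $\{S<t\}$ the conditional expectation of $|v_t|^2$ at time $S$ is at most $N/(2\theta)+3\kappa N\le2N/\theta$. Therefore
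\[
\E|v_t|^2\le\frac{\tau}{4\theta}\E\Psi_{S\wedge t}+\frac{2N}\theta\,\Q(S<t)\le\frac{2\tau^\theta}\theta+\frac{288}{\theta\tau^4N}.
\]
This equals $\varepsilon^2$ for $\tau=(\theta\varepsilon^2/4)^{1/\theta}$ and $N=576/(\theta\tau^4\varepsilon^2)$.

The processes $\xi,u,\lambda$ are bounded and $\sup_s|v_s|$ is integrable. So the local martingale of Lemma \ref{dual} is a martingale on $[0,t]$, and
\[
|u_0|=\E\la\xi_t,u_t\ra+\E\la v_t,\lambda_t\ra\le\sqrt{3N}\,\E|u_t|+\varepsilon\,(\E|\lambda_t|^2)^{1/2}.
\]
Since $\E|u_t|=P_t|\nabla f|(x)$ and $\E|\lambda_t|^2=P_t(|Tf|^2/f)(x)$, this is the claim with $\Lambda=\sqrt{3N}$.
\end{proof}

\section{An improved reverse log-Sobolev inequality}

The goal of this section is to replace the constant $R$ of \eqref{rls} by an arbitrarily small one, at the price of a horizontal term.

\begin{proposition}\label{key}
For every $\eta\in(0,1)$ there is $A\le((2+\kappa+m)/\eta)^{c(1+\kappa)}$ such that for all $f\in\A$ and $0<t\le1$,
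\[
|\nabla P_tf|\le A\,P_t|\nabla f|+\frac{\eta}{\sqrt t}\,(P_tf)^{1/2}\big(\Ent_tf+P_tf\big)^{1/2}.
\]
On a Carnot group of step two, $A\le((2+\kappa)/\eta)^{c(1+\kappa)}$.
\end{proposition}

By scaling and homogeneity we may assume $t=1$ and $P_1f(x)=1$. With the notation of Section 2, we must show that
\begin{equation}\label{goal}
|u_0|\le A\,P_1|\nabla f|(x)+\eta\sqrt{\ell+1}.
\end{equation}
We fix $\delta\in(0,\frac14]$ and $\sigma>0$, and let $\varepsilon,\Lambda$ be as in Proposition \ref{small}.

In both cases we observe $X$, from time $\delta$ on, only up to a random symmetry. The observed process is again a conditioned diffusion, for an average of $f$ over symmetries, and Proposition \ref{small} bounds its drift $\bar u$. It then remains to compare $u_0$ with $\bar u_s$ for $s\in[\delta,2\delta]$. Some step that is not adapted to $X$ is to be expected, in view of the obstruction to co-adapted couplings found in \cite{BJ}.

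\subsection{Manifolds with transverse symmetries}

We first estimate the vertical derivative of the heat kernel. Let $p=p_\delta(x,\cdot)$ and $b=T\ln p$.

\begin{lemma}\label{score}
We have $\int|b|\,p\,d\mu<\infty$ and $\E|b(X_\delta)|^2\le2R^2(\ell+m)/\delta^2$.
\end{lemma}

\begin{proof}
The kernel is invariant when the flow of $T_a$ acts on both variables. So for bounded, compactly supported $h\ge0$ with $P_\delta h(x)=1$, \eqref{rls} gives
\[
\Big|\int b\,h\,p\,d\mu\Big|=|TP_\delta h(x)|\le\frac R\delta\sqrt{\Ent_\delta h(x)} .
\]
Take $h$ proportional to $e^{\la z,b\ra}\mathbf 1_U$, with $z\in\R^m$ and $U$ open and relatively compact. Then
\[
\ln\int_Ue^{\la z,b\ra}p\,d\mu=\Big\la z,\int b\,h\,p\,d\mu\Big\ra-\Ent_\delta h(x)\le\frac{R^2|z|^2}{4\delta^2}.
\]
We let $U$ increase to $\M$ and average the exponentiated inequality over a centered Gaussian $z$ with covariance $(\delta/R)^2\mathrm{Id}$. This yields
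\[
\int\exp\Big(\frac{\delta^2|b|^2}{2R^2}\Big)p\,d\mu\le2^{m/2}.
\]
The entropy inequality $\E Z\le\KL(\Q|\PP)+\ln\E_\PP e^Z$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in the general case]
The $T_a$ are complete, so they integrate to a right action $y\mapsto yk$ of a simply connected Lie group $\V$ by symmetries. Because they are orthonormal Killing fields, they define a bi-invariant metric on $\V$, and each map $k\mapsto yk$ is a local isometry onto an orbit. Let $\gamma$ be the density at time $\sigma^2$ of Brownian motion on $\V$ started at the identity. (In the abelian case it is a Gaussian density.) Since $\V$ has non-negative Ricci curvature, the Li-Yau inequality \cite{LY} and the Bakry-\'Emery log-Sobolev inequality \cite{BGL} give
\begin{equation}\label{gam}
\int|D\ln\gamma|^2\gamma\,dk\le\frac m{\sigma^2},\qquad\KL(\pi|\gamma)\le\frac{\sigma^2}2\int\Big|D\ln\frac\pi\gamma\Big|^2\pi\,dk
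\end{equation}
for smooth positive probability densities $\pi$. Here $D$ is the gradient on $\V$.

Let $\zeta$ have density $\gamma$ and be independent of $X$, under $\PP$ and hence under $\Q$. For $s\ge\delta$ put $Y_s=X_s\zeta$ and $\mathcal G_s=\sigma(Y_r,\ \delta\le r\le s)$. We abbreviate $y=Y_\delta$. Under $\PP$, given $(y,\zeta)$, the process $Y$ is an $L/2$-diffusion started at $y$. So the $\PP$-conditional density of $\zeta$ given $\mathcal G_1$ is
\[
\nu_y(k)=\frac{p(yk^{-1})\gamma(k)}{\int p(yk'^{-1})\gamma(k')\,dk'}.
\]
Define $f_y\in\A$ by $f_y(z)=\int f(zk^{-1})\nu_y(k)\,dk$. The density of $\Q$ on $\mathcal G_s$ is $P_{1-s}f_y(Y_s)$. Thus, given $y$, the process $Y$ is under $\Q$ the conditioned diffusion associated with $f_y$, and its drift is
\[
\bar u_s=\nabla\ln P_{1-s}f_y(Y_s).
\]

\emph{Step 1: a bound for $\bar u$.} We have $|\nabla f_y|(z)\le\int|\nabla f|(zk^{-1})\nu_y(k)\,dk$, hence
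\[
\E_\PP|\nabla f_y|(Y_1)\le P_1|\nabla f|(x).
\]
By Lemma \ref{score} and \eqref{gam}, $D\nu_y$ is integrable for almost every $y$. A change of variable in $k$ moves a vertical derivative of $f_y$ onto $\nu_y$, so that $|Tf_y|(z)\le\int f(zk^{-1})|D\nu_y|\,dk$. By the Cauchy-Schwarz inequality,
\[
\E_\PP\frac{|Tf_y|^2}{f_y}(Y_1)\le\E|D\ln\nu_y|^2(\zeta)\le2\,\E|b(X_\delta)|^2+\frac{2m}{\sigma^2}.
\]
Now $\E|\bar u_s|=\E_\PP|\nabla P_{1-s}f_y|(Y_s)$ and $\E_\PP P_{1-s}f_y(Y_s)=1$. We apply Proposition \ref{small} to $f_y$ at the point $Y_s$, and then use the Cauchy-Schwarz inequality and Lemma \ref{score}. For $\delta\le s\le2\delta$ we obtain
\begin{equation}\label{ubar1}
\E|\bar u_s|\le\Lambda P_1|\nabla f|(x)+2\varepsilon\Big(\frac R\delta+\frac1\sigma\Big)\sqrt{\ell+m}.
\end{equation}

\emph{Step 2: comparison of $u$ and $\bar u$.} By Bayes' formula, the $\Q$-conditional density of $\zeta$ given $\mathcal G_s$ is
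\[
\pi_s(k)=\nu_y(k)\,\frac{P_{1-s}f(Y_sk^{-1})}{P_{1-s}f_y(Y_s)}.
\]
Let $\tilde u_s\in\mathcal H_{Y_s}$ be the image of $u_s$ under the action of $\zeta$, so that $|\tilde u_s|=|u_s|$. Differentiating the integral that defines $P_{1-s}f_y$ shows that $\bar u_s=\E(\tilde u_s|\mathcal G_s)$.

Consider the mutual information
\[
\mathcal I_s=\E\,\KL(\pi_s|\gamma)=\E\ln\frac{\pi_s(\zeta)}{\gamma(\zeta)}\ge0 .
\]
As a function of $k$, the ratio $\pi_s/\gamma$ is proportional to $p(yk^{-1})P_{1-s}f(Y_sk^{-1})$. So \eqref{gam}, \eqref{budget} and Lemma \ref{score} give
\[
\mathcal I_{2\delta}\le\sigma^2\big(\E|b(X_\delta)|^2+\E|\lambda_{2\delta}|^2\big)\le\frac{3R^2\sigma^2}{\delta^2}(\ell+m).
\]
On the other hand, applying \eqref{entid} to both $X$ and $Y$, we find the following version of Duncan's formula \cite{Du}:
\[
\mathcal I_{2\delta}-\mathcal I_\delta=\frac12\int_\delta^{2\delta}\big(\E|u_s|^2-\E|\bar u_s|^2\big)ds=\frac12\int_\delta^{2\delta}\E|\tilde u_s-\bar u_s|^2ds .
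\]
Therefore
\begin{equation}\label{close}
\frac1\delta\int_\delta^{2\delta}\E|\tilde u_s-\bar u_s|\,ds\le3R\sigma\delta^{-3/2}\sqrt{\ell+m}.
\end{equation}

\emph{Step 3: conclusion.} We average \eqref{short} over $s\in[\delta,2\delta]$ and insert \eqref{ubar1} and \eqref{close}:
\begin{equation}\label{total1}
|u_0|\le2\Lambda P_1|\nabla f|(x)+\Big(5R\sqrt{\kappa\delta}+\frac{6R\sigma}{\delta^{3/2}}+4\varepsilon\Big(\frac R\delta+\frac1\sigma\Big)\Big)\sqrt{\ell+m}.
\end{equation}
We choose first $\delta$, then $\sigma$, then $\varepsilon$, so that each of the three terms in the large bracket is at most $\eta/(3\sqrt m)$. Each parameter can be taken to be a fixed power of $\eta/(2+\kappa+m)$. This proves \eqref{goal} with the stated bound on $A=2\Lambda$.
\end{proof}

\subsection{Carnot groups of step two}

The number $m$ entered above through Lemma \ref{score} and the first inequality of \eqref{gam}. On a group we can avoid both by taking, as the random symmetry, the left translation by $X_\delta$ itself.

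\begin{proof}[Proof of Proposition \ref{key} on a Carnot group]
By left invariance we take $x$ to be the identity. For $s\ge\delta$ let $Y_s=X_\delta^{-1}X_s$. Under $\PP$ this is an $L/2$-diffusion, driven by $B_s-B_\delta$ and independent of $X_\delta$. Define $\bar f\in\A$ by
\[
\bar f(z)=\E_\PP f(X_\delta z).
\]
The density of $\Q$ on $\sigma(Y)$ is $\bar f(Y_1)$. So, with $\bar u_s=\nabla\ln P_{1-s}\bar f(Y_s)$, the process
\[
\bar W_s=B_s-B_\delta-\int_\delta^s\bar u_r\,dr
\]
is a $\Q$-Brownian motion in the filtration of $Y$.

\emph{Step 1: a bound for $\bar u$.} Since $\nabla$ is left invariant, $\E_\PP|\nabla\bar f|(Y_1)\le P_1|\nabla f|(x)$. Since the $T_a$ are central, $T\bar f(z)=TP_\delta f^z(x)$, where $f^z(h)=f(hz)$. We may thus apply \eqref{rls} to $f^z$:
\[
\delta^2\frac{|T\bar f|^2}{\bar f}(z)\le R^2\Big(\E_\PP(f\ln f)(X_\delta z)-(\bar f\ln\bar f)(z)\Big).
\]
We take $z=Y_1$ and average. By Jensen's inequality $\E_\PP(\bar f\ln\bar f)(Y_1)\ge0$, so
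\[
\E_\PP\frac{|T\bar f|^2}{\bar f}(Y_1)\le\frac{R^2\ell}{\delta^2}.
\]
As for \eqref{ubar1}, Proposition \ref{small} now gives, for $\delta\le s\le2\delta$,
\begin{equation}\label{ubar2}
\E|\bar u_s|\le\Lambda P_1|\nabla f|(x)+\frac{\varepsilon R}\delta\sqrt\ell .
\end{equation}

\emph{Step 2: following the direction of $u$.} The drift $J_\lambda u$ may rotate $u$ very fast on $[0,\delta]$, in a way that $Y$ does not record. We follow this rotation through a noisy observation of $\lambda$. Let $B'$ be an $m$-dimensional Brownian motion independent of $X$, and define
\[
O_s=\int_0^s\lambda_r\,dr+\sigma B'_s,\qquad d\xi=\sum_aJ_a\xi\circ dO^a,
\]
where $\xi_0$ is a unit vector with $\la\xi_0,u_0\ra=|u_0|$. The $J_a$ are constant and skew-symmetric, so $\xi$ is a functional of $O$ alone and $|\xi|=1$. In It\^o form,
\[
d\xi=\Big(J_\lambda\xi-\frac{\sigma^2}2\mathcal J\xi\Big)ds+\sigma\sum_aJ_a\xi\,dB'^a,\qquad\mathcal J=\sum_aJ_a^TJ_a,\quad\|\mathcal J\|\le\kappa .
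\]
By Lemma \ref{ito}, the bounded process $\la\xi,u\ra$ has drift $\sum_a\la\xi,J_aM_a\ra-\frac{\sigma^2}2\la\mathcal J\xi,u\ra$. This is at most $(\kappa\sum_a|M_a|^2)^{1/2}+\frac12\sigma^2\kappa|u|$ in absolute value. So by \eqref{budget}, for $s\le2\delta$,
\begin{equation}\label{track}
|u_0|\le\E\la\xi_s,u_s\ra+\big(3\sqrt{\kappa\delta}+2\sigma^2\kappa\delta\big)R\sqrt\ell .
\end{equation}

\emph{Step 3: the observation carries little information.} Let $Z=\int_\delta^{2\delta}\la\xi_s,d\bar W_s\ra$. Since $d\bar W=dW+(u-\bar u)ds$,
\[
\E Z=\int_\delta^{2\delta}\E\la\xi_s,u_s-\bar u_s\ra\,ds .
\]
We apply the Cameron-Martin theorem to $B'$, conditionally on $X$. It gives a probability $\Q'$, equivalent to $\Q$, under which $X$ keeps its law and $(O_s/\sigma)_{s\le2\delta}$ is a Brownian motion independent of $X$. Moreover, by \eqref{budget},
\[
\KL(\Q|\Q')=\frac1{2\sigma^2}\int_0^{2\delta}\E|\lambda_s|^2ds\le\frac{4R^2\delta\ell}{\sigma^2}.
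\]
Under $\Q'$, the process $\bar W$ is a Brownian motion independent of the unit vector process $\xi$. Hence $Z$ is a centered Gaussian variable with variance $\delta$ under $\Q'$. The entropy inequality, applied to multiples of $Z$, yields
\begin{equation}\label{info}
\E Z\le\sqrt{2\delta\,\KL(\Q|\Q')}\le\frac{3R\delta}\sigma\sqrt\ell .
\end{equation}

\emph{Step 4: conclusion.} We average \eqref{track} over $s\in[\delta,2\delta]$, and use \eqref{info}, the bound $\la\xi,\bar u\ra\le|\bar u|$, and \eqref{ubar2}:
\begin{equation}\label{total2}
|u_0|\le\Lambda P_1|\nabla f|(x)+\Big(\frac3\sigma+3\sqrt{\kappa\delta}+2\sigma^2\kappa\delta+\frac\varepsilon\delta\Big)R\sqrt\ell .
\end{equation}
We choose first $\sigma$ large, then $\delta$ small, then $\varepsilon$ small, so that the bracket is at most $\eta/R$. Each parameter can be taken to be a fixed power of $\eta/(2+\kappa)$. This proves \eqref{goal}.
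\end{proof}

\section{Gradient bounds, log-Sobolev and isoperimetric inequalities}

We now absorb the entropy term of Proposition \ref{key}, using the interpolation of Bakry and Ledoux \cite{BL} (see also \cite{BBBC}). The function $I$ is symmetric about $\frac12$ and satisfies $II''=-1$. Moreover there is a universal $c_0\ge1$ such that
\[
q\sqrt{1+\ln(1/q)}\le c_0I(q)\quad(q\le\tfrac12),\qquad I(q)\le c_0\sqrt{q(1-q)}\quad(0\le q\le1).
\]
In this section $\eta=1/(4c_0^2R)$, and $A$ is the corresponding constant of Proposition \ref{key}.

\subsection{Functions with values in $[0,1]$}

Let $f\in\R+C_0^\infty(\M)$ with $0\le f\le1$. Then $\Ent_sf\le-P_sf\ln P_sf$. At a given point, one of $P_sf$ and $P_s(1-f)$ is at most $\frac12$. We apply \eqref{rls} and Proposition \ref{key} to the corresponding function, after adding a constant which then tends to $0$. For $0<s\le1$ we get
\begin{align}
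|\nabla P_sf|&\le\frac{c_0R}{\sqrt s}\,I(P_sf),\label{I1}\\
|\nabla P_sf|&\le A\,P_s|\nabla f|+\frac{c_0\eta}{\sqrt s}\,I(P_sf).\label{I2}
\end{align}
Fix $x$ and $t$, and set $\Phi_f(s)=P_{t-s}I(P_sf)(x)$. If $f$ is not constant, then $0<P_sf<1$ for $s>0$. It\^o's formula for the martingale $P_{t-s}f(X_s)$ shows that $\Phi_f$ is absolutely continuous, with
\begin{equation}\label{Phi}
\Phi_f'(s)=\frac12P_{t-s}\Big(\frac{|\nabla P_sf|^2}{I(P_sf)}\Big)(x).
\end{equation}
Let $t\le1$. We bound one factor $|\nabla P_sf|$ by \eqref{I1} and the other by \eqref{I2}, and find
\[
\Phi_f'(s)\le\frac{c_0RA}{2\sqrt s}P_t|\nabla f|(x)+\frac{\Phi_f(s)}{8s}.
\]
Integrating the derivative of $s^{-1/8}\Phi_f(s)$, we obtain for $0<s<t$,
\begin{equation}\label{gron}
I(P_tf)(x)\le(t/s)^{1/8}\Phi_f(s)+2c_0RA\sqrt t\,P_t|\nabla f|(x).
\end{equation}
This is trivially true for constant $f$ as well.

\subsection{Proof of Theorems \ref{main} and \ref{maingroup}}

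Let $F\in C_0^\infty(\M)$. We decompose $F$ into smoothed level sets, for which the first term of \eqref{gron} is negligible. Let $\psi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<h<1$ and $a\in\R$ put
\[
f_a=\psi\Big(\frac{F-a}h\Big).
\]
The function $f_a$ is identically $0$ or $1$ unless $|a|\le\|F\|_\infty+1$, and
\begin{equation}\label{coarea}
\int|\nabla f_a|\,da=|\nabla F|,\qquad\int\nabla P_tf_a\,da=\nabla P_tF .
\end{equation}
Let $Z,Z'$ be independent with law $p_s(y,\cdot)\mu$, where $s\le1$. The product $f_a(Z)(1-f_a(Z'))$ vanishes unless $F(Z')-h<a<F(Z)$. Hence
\[
\int P_sf_a(y)\big(1-P_sf_a(y)\big)da\le h+\mathrm E|F(Z)-F(Z')|\le h+C_F\sqrt s .
\]
The last step is It\^o's formula, and $C_F$ denotes constants that do not depend on $y,s,h$. By the upper bound on $I$ and the Cauchy-Schwarz inequality in $a$, it follows that $\int\Phi_{f_a}(h^2)\,da\le C_F\sqrt h$.

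For $t\le1$ we now integrate \eqref{gron} over $a$, with $s=h^2$:
\[
\int I(P_tf_a)(x)\,da\le C_Fh^{1/4}+2c_0RA\sqrt t\,P_t|\nabla F|(x).
\]
We insert this into \eqref{I2}, integrated over $a$, and let $h\to0$. By \eqref{coarea},
\begin{equation}\label{final}
|\nabla P_tF|\le A(1+2c_0^2R\eta)P_t|\nabla F|\le2A\,P_t|\nabla F|,\qquad t\le1 .
\end{equation}
Since $\M$ is complete, there are cut-off functions $\chi_j\nearrow1$ with $\|\nabla\chi_j\|_\infty\to0$. Applying \eqref{final} to $\chi_jF$ and using hypoellipticity, we extend it to $F\in C_b^\infty(\M)$.

By scaling, \eqref{final} holds for all $t$ when $\rho_1\ge0$, and for $t\le1/|\rho_1|$ when $\rho_1<0$. Iterating in the second case, we obtain Theorem \ref{main} for $\rho_1\le0$. Using the value of $A$ for Carnot groups, we obtain Theorem \ref{maingroup}.

It remains to prove the decay when $\rho_1>0$. By scaling we take $\rho_1=1$. For $f$ as in the previous subsection, \eqref{I1} and \eqref{rlsdecay} give $|\nabla P_sf|\le\omega(s)I(P_sf)$, where
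\[
\omega(s)=\frac{c_0R}{\sqrt s}\quad(s<1),\qquad\omega(s)=2c_0R\sqrt{1+\kappa}\,e^{-\beta s}\quad(s\ge1).
\]
With \eqref{Phi} and \eqref{final}, which holds here at all times, we get
\begin{equation}\label{iso}
I(P_tf)-P_tI(f)\le A\Big(\int_0^t\omega(s)\,ds\Big)P_t|\nabla f| .
\end{equation}
We apply this to $f_a$ and note that $\int I(f_a)\,da\le h$. Letting $h\to0$ in $|\nabla P_tF|\le\omega(t)\int I(P_tf_a)\,da$ gives
\[
|\nabla P_tF|\le A\,\omega(t)\Big(\int_0^\infty\omega(s)\,ds\Big)P_t|\nabla F| .
\]
For $t\ge1$ this is the announced bound, since $\beta=\rho_2/(2(\kappa+\rho_2))$ and the factors other than $A$ and $e^{-\beta t}$ are bounded by a polynomial in $\kappa$. For $t\le1$ we use \eqref{final}. The extension to $C_b^\infty(\M)$ is as above. \qed

\subsection{Proof of Corollary \ref{cor}}

For $t\le1$ the proof of \eqref{iso} uses only \eqref{I1} and \eqref{final}, so it is valid whenever $\rho_1\ge-1$. After scaling, and enlarging $c$, this is the isoperimetric inequality. For the log-Sobolev inequality, let $F=f^2+\varepsilon$. By \eqref{entid}, \eqref{GB} and the Cauchy-Schwarz inequality,
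\[
\Ent_tF=\frac12\int_0^tP_{t-s}\frac{|\nabla P_sF|^2}{P_sF}\,ds\le\frac12\Big(\int_0^tC(s)^2ds\Big)P_t\frac{|\nabla F|^2}F .
\]
Since $|\nabla F|^2/F\le4\Gamma(f)$, it suffices to let $\varepsilon\to0$. \qed

\begin{remark}
When $\rho_1\ge0$, the Bakry-\'Emery constant $1$ is recovered as $K\to0$. Indeed, the control $w=0$ then gives Proposition \ref{small} with $\Lambda=1$ and $\varepsilon=\sqrt\kappa$, and \eqref{short} with $1$ in place of $2$. Take $\delta=\frac14$, with $\sigma=\kappa^{1/4}$ in \eqref{total1} and $\sigma=\kappa^{-1/3}$ in \eqref{total2}. Then Proposition \ref{key} holds with $A=1$ and with $\eta=O(\sqrt m\,\kappa^{1/4})$, respectively $\eta=O(\kappa^{1/3})$. By the first inequality in \eqref{final}, the constant in \eqref{GB} is $1+O(\eta)$ for small $\eta$. For instance, it is $1+O(n^{-1/4})$ on Sasakian manifolds with non-negative Tanaka-Webster Ricci curvature.
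\end{remark}

\section{Necessity of the curvature condition on Carnot groups}

In this section $\G$ is given by \eqref{carnot} with $\tr(J_a^TJ_b)=\delta_{ab}$, and expectations are taken with respect to the heat kernel measure at time $1$ from the identity. The test function below is modeled on the one used by Driver and Melcher \cite{DM} on the Heisenberg group.

\begin{proposition}\label{lower}
If $\mathrm{Var}(f)\le C_P\,\mathrm E\,\Gamma(f)$ for all $f\in C_0^\infty(\G)$, then $C_P\ge K(\G)/10$.
\end{proposition}

\begin{proof}
By truncation the inequality extends to polynomials. Let $e$ be a unit eigenvector of $\sum_aJ_a^TJ_a$ for its largest eigenvalue $\kappa=K(\G)/4$, and let
\[
f=\sum_az_a\la J_ae,x\ra+\frac\kappa2\la e,x\ra .
\]
Then
\[
\nabla f=\sum_az_aJ_ae+\frac12\Big(\sum_a\la J_ae,x\ra J_ax+\kappa e\Big).
\]
Here $x=B_1$ is a standard Gaussian vector and $z_a=\frac12\int_0^1\la J_aB,dB\ra$. So $\mathrm E\,z_az_b=\delta_{ab}/8$, and $\mathrm E(z|x)=0$ by time reversal.

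The two terms of $\nabla f$ are therefore orthogonal, and the first has second moment $\kappa/8$. The bracket is centered, because $\sum_aJ_a^2e=-\kappa e$. Up to a constant, its $i$-th coordinate is the quadratic form in $x$ with matrix $Q_i=\sum_a(J_a^Te_i)\otimes(J_ae)$, where $(e_i)$ is the canonical basis. Its second moment is thus at most
\[
2\sum_i\|Q_i\|_{HS}^2=2\sum_{a,b}\tr(J_aJ_b^T)\la J_ae,J_be\ra=2\kappa .
\]
Hence $\mathrm E\,\Gamma(f)\le5\kappa/8$. Since $\mathrm{Var}(f)\ge(\mathrm E\,f\la e,x\ra)^2=\kappa^2/4$, we get $C_P\ge2\kappa/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Theorem \ref{maingroup} shows that (i) implies (ii). By the proof of Corollary \ref{cor}, the bound \eqref{GB} with constant $C$ implies the log-Sobolev inequality at time $1$ with constant $2C^2$, so (ii) implies (iii). Linearization gives (iv), with $C_P\le C^2$ in that case. Proposition \ref{lower} shows that (iv) implies (i).
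\end{proof}

\end{document}
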